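\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\half{{\textstyle{\frac12}}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\OO{\mathbb O}
\def\KK{\mathbb K}
\def\T{\mathcal T}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\title[Positive curvature and large diameter]
      {FINSLER METRICS OF POSITIVE CURVATURE \\
       AND LARGE DIAMETER ON PROJECTIVE SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the diameter sphere theorem of Grove and Shiohama fails in
Finsler geometry. On each real, complex, quaternionic and octonionic
projective space, we deform the standard metric by a cubic term and pair the
result with a Killing drift. This produces Finsler metrics, arbitrarily close
to the standard one, with flag curvature greater than $1$ and with two points
whose distance exceeds $\pi/2$ in {\it both} directions. The same method
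defeats the version of the theorem in which the radius replaces the diameter.
We also explain why the bound $\pi/2$ on the one-way diameter cannot be
replaced by any constant below $3\pi/4$. Our metrics are not reversible.
\end{abstract}

\maketitle

\section{Introduction}

A Finsler metric $F$ on a closed manifold assigns a length to every oriented
curve, and hence a distance $d(x,z)$ to every ordered pair of points. We do
not assume that $F$ is reversible, that is, that $F(-y) = F(y)$. So $d(x,z)$
and $d(z,x)$ may differ. The diameter is the largest value of $d$. The role of
sectional curvature is played by the flag curvature $K$, and the
Bonnet--Myers theorem survives: if $K \geqslant 1$, the diameter is at most
$\pi$. See \cite{BCS}.

In Riemannian geometry one knows much more. Grove and Shiohama \cite{GS}
proved that a closed manifold with $K \geqslant 1$ and diameter greater than
$\pi/2$ is homeomorphic to a sphere. The projective spaces, whose standard
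metrics have $K \geqslant 1$ and diameter exactly $\pi/2$, show that this is
sharp. The proof rests on Toponogov's triangle comparison, which is not
available for general Finsler metrics.

Two Finslerian sphere theorems are close to our subject. Rademacher \cite{Ra}
extended the quarter pinching theorem, with a pinching constant that depends
on how far $F$ is from being reversible. Kondo \cite{Ko} extended the theorem
of Grove and Shiohama under extra hypotheses, including conditions on the
tangent curvature, which restore a triangle comparison. As far as we know, it
has been an open question whether the flag curvature and the diameter suffice
by themselves.

This question must be posed with some care. Adding an exact form $df$ to $F$
leaves the geodesic paths alone, yet changes $d(x,z)$ by $f(z) - f(x)$. One
might therefore suspect that a large one-way distance means little, and that
the right hypothesis concerns the symmetrized distance
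$\half [d(x,z) + d(z,x)]$ used in \cite{Ra}. Our main result gives a negative
answer in that formulation too.
\begin{quote}
{\bf Theorem A.} Let $M$ be $\R P^n$, $\C P^n$ or $\HH P^n$ with
$n \geqslant 2$, or the Cayley plane $\OO P^2$. Every $C^\infty$ neighborhood
of the standard metric contains a Finsler metric with $K > 1$ for which there
are two points $x$, $z$ with
$$d(x,z) > \frac{\pi}{2} \quad \text{and} \quad d(z,x) > \frac{\pi}{2} .$$
\end{quote}

The idea comes from the work of Bao and Shen \cite{BS}. They paired a deformed
metric on $S^3$ with a Killing field along the Hopf fibres, and obtained
non-reversible metrics of constant curvature. Their examples were later
recognized \cite{BRS} as solutions of Zermelo's navigation problem on the
round sphere, like the earlier ones of Katok \cite{Ka}. We also pair a
deformation with a Killing drift, but we use the pair to control distances.
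\begin{itemize}
\item The deformation preserves the bound $K \geqslant 1$ to first order. It
      lengthens the trip from $x$ to certain points, at the price of
      shortening the trip back.
\item The drift preserves the curvature. It moves the turning point of a round
      trip, so that the outward and return legs can be charged to two
      different points. We arrange for both legs to be lengthened.
\end{itemize}
A perturbation of a Katok metric has also been used in \cite{BFIMZ}, to
disprove the Finslerian version of Frankel's theorem.

One could try to save the sphere theorem by asking that {\it every} point have
a distant partner, that is, by replacing the diameter with the radius. This
does not help. For the second statement below, the drift is the Hopf field, as
in \cite{BS}.
\begin{quote}
{\bf Theorem B.} (a) For $n \geqslant 3$, each of $\R P^n$, $\C P^n$,
$\HH P^n$ carries a Finsler metric with $K > 1$ such that every point $x$ has
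a point $z$ with $d(x,z) > \pi/2$.

(b) For $m \geqslant 2$, the space $\R P^{2m+1}$ carries a Finsler metric with
$K > 1$ such that every point $x$ has a point $z$ with $d(x,z) > \pi/2$ and
$d(z,x) > \pi/2$.
\end{quote}

The gains in Theorems A and B are small. For the one-way diameter, a definite
gain can be read off from Bryant's projectively flat spheres
\cite{Br1}, \cite{Br2}.
\begin{quote}
{\bf Theorem C.} For every $D < 3\pi/4$, each of $\R P^n$, $\C P^n$,
$\HH P^n$ with $n \geqslant 2$, and each lens space, carries a Finsler metric
with $K \geqslant 1$ and diameter greater than $D$.
\end{quote}

We review Killing drifts in \S 2 and projective spaces in \S 3. The
deformation is built in \S 4 and \S 5, and its curvature is computed directly
in \S 6. Theorems A and B are proved in \S 7, and Theorem C in \S 8. Finally,
\S 9 says what remains open. In particular, we do not settle the question for
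reversible metrics.

\bigskip

\section{Flag curvature and Killing drifts}

All our Finsler metrics are smooth and strongly convex on the entire slit
tangent bundle. For $y \neq 0$, let $g_y$ be the Hessian of $\half F^2$ at
$y$. Along a geodesic $\gamma$ there is a covariant derivative $D$ compatible
with $g := g_{\dot\gamma}$, and Jacobi fields satisfy
$D^2 J + \mathbf R J = 0$, where $\mathbf R$ is the spray curvature
\cite{BCS}. The flag curvature is
$$K(\dot\gamma, V)
  = \frac{g(\mathbf R V, V)}
         {g(\dot\gamma,\dot\gamma) \, g(V,V) - g(\dot\gamma,V)^2} \ . $$
So the squared length $N := g(J,J)$ of a Jacobi field obeys
\begin{equation} \label{jacobi}
 \half N'' = g(DJ, DJ) - g(\mathbf R J, J) .
\end{equation}
Multiplying $F$ by a constant $\lambda > 0$ multiplies distances by $\lambda$
and divides $K$ by $\lambda^2$.

Let $W$ be a Killing field of $F$, meaning that its flow $\psi_t$ preserves
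$F$. Assume that $F(-W) < 1$ everywhere. Translating each unit ball of $F$ by
$W$ gives the unit balls of a new Finsler metric $F^W$. We call $W$ the drift.
The following theorem is due to Huang and Mo \cite{HM}; see also Foulon and
Matveev \cite{FM}.
\begin{quote}
If $F(y) = 1$ and $V \neq 0$ is tangent to the unit sphere of $F$ at $y$, then
the flag curvature of $F^W$ at $(y + W, V)$ equals that of $F$ at $(y,V)$.
\end{quote}
Every flag of $F^W$ arises in this way, so the two metrics have the same
minimum flag curvature. Their distance functions $d$ and $d^W$ are related by
a familiar rule.
\begin{quote}
{\bf Lemma 1.} For $T \geqslant 0$, we have
$$d^W(x,z) = T \ \Longleftrightarrow \ d(x, \psi_{-T} z) = T
  \ \Longleftrightarrow \ d(\psi_T x, z) = T .$$
\end{quote}

\begin{proof}
A curve $c : [0,T] \to M$ has $F^W(\dot c) \leqslant 1$ exactly when the curve
$\psi_{-t}(c(t))$ has $F$-speed at most $1$. Hence $d^W(x,z) \leqslant T$ if
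and only if
$$\varphi(T) := d(x, \psi_{-T} z) - T \leqslant 0 .$$
The function $\varphi$ is continuous and $\varphi(0) \geqslant 0$. It is
strictly decreasing because the curve $T \mapsto \psi_{-T} z$ has speed
$F(-W) < 1$. So $d^W(x,z)$ is its only zero. The second equivalence holds
because $\psi_T$ is an isometry.
\end{proof}

Note that, by Lemma 1, a drift alone never increases the diameter.

\bigskip

\section{The projective spaces and their lines}

Let $M = \KK P^n$ be one of the spaces in Theorem A, and put
$k := \dim_\R \KK$. We write $\la \, , \ra$ and $| \ |$ for the standard
metric, normalized to have minimum sectional curvature $1$. Let
$R_y u := R(u,y)y$ be its Jacobi operator. We need the following classical
facts, for which see Chapter 3 of \cite{Be}.
\begin{itemize}
\item For a unit vector $y$, the operator $R_y$ has the eigenvalue $4$ with
      multiplicity $k-1$. The sum of this eigenspace and $\R y$ is the
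      {\it line} $L_y$. On $L_y^\perp$, the operator $R_y$ is the identity.
\item If $u \in L_y$ is nonzero, then $L_u = L_y$. If $w \perp L_y$, then
      $L_w \perp L_y$. Parallel transport carries lines to lines.
\item The diameter is $\pi/2$. For a unit vector $v \in T_xM$, the point
      $z = \exp_x (\frac{\pi}{2} v)$ is at distance $\pi/2$ from $x$. The
      initial vectors of the minimizing geodesics from $x$ to $z$ are the unit
      vectors of $L_v$.
\item $M$ contains a totally geodesic $\R P^2$ of curvature $1$, and the
      action of $SO(3)$ on it extends to an isometric action on $M$.
\end{itemize}

Let $\pi_y$ be the orthogonal projection onto $L_y$. Comparing eigenvalues
gives
\begin{equation} \label{proj}
 3 \, |y|^2 \la \pi_y a, b \ra
 = \la R_y a, b \ra - |y|^2 \la a, b \ra + 4 \la y, a \ra \la y, b \ra .
\end{equation}
In particular, the left-hand side is a quadratic form in $y$.

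We also need a supply of functions. Put
$$\T := \operatorname{span} \{ 1, \ \cos 2t, \ \sin 2t \} ,$$
the solution space of $s''' + 4s' = 0$. Let $\mathcal F$ be the span of the
constants and the functions $\cos 2 d(o, \cdot)$, $o \in M$. These are
restrictions of affine functions under the standard embedding of $M$ by
Hermitian idempotent matrices. That embedding sends each unit speed geodesic
to a circle traversed with period $\pi$ (see \cite{Sa}). Thus:
\begin{quote}
Along every unit speed geodesic, each $f \in \mathcal F$ belongs to $\T$.
\end{quote}
For $\KK \neq \OO$ this is immediate, since $f$ is a Hermitian form in the
homogeneous coordinates and the geodesics are $[x \cos t + y \sin t]$.

\bigskip

\section{A privileged quadratic form}

Given $f \in \mathcal F$ and a Killing field $W$ of the standard metric,
define
$$C_{f,W}(y) := |y|^2 \, \la \pi_y \nabla f, \, W \ra .$$
By \eqref{proj}, this is a smooth field of quadratic forms on $M$. Let us call
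any finite linear combination $C$ of such fields {\it admissible}. An
admissible $C$ is constant on the unit sphere of each line. Its usefulness
comes from the way it oscillates along geodesics.
\begin{quote}
{\bf Lemma 2.} Let $C$ be admissible and let $\gamma$ be a unit speed
geodesic.

(i) $C(\dot\gamma)$ is a linear combination of $\cos 2t$ and $\sin 2t$.

(ii) If $w$ is a parallel unit field along $\gamma$ with
$w \perp L_{\dot\gamma}$, then $C(w) \in \T$.
\end{quote}

\begin{proof}
It suffices to treat $C = C_{f,W}$. Let $e$ be a parallel unit field along
$\gamma$ with $e \perp \dot\gamma$ and $R_{\dot\gamma} e = \omega^2 e$, where
$\omega$ is $1$ or $2$.

Since $W$ is a Jacobi field, $\la W, e \ra$ is a combination of
$\cos \omega t$ and $\sin \omega t$. Since $W$ is Killing,
$\la W, \dot\gamma \ra$ is constant.

Next put $E := df(e)$. The Jacobi fields $(\cos \omega t) \, e$ and
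$(\sin \omega t) \, e$ come from variations through unit speed geodesics.
Along each of those, $f$ lies in $\T$. Differentiating shows that
$E \cos \omega t$ and $E \sin \omega t$ lie in $\T$. So both
$E e^{i \omega t}$ and $E e^{-i \omega t}$ involve only the frequencies $0$
and $\pm 2$. If $\omega = 1$, this forces $E$ to be a combination of $\cos t$
and $\sin t$. If $\omega = 2$, it forces $E$ to be constant. Lastly,
$df(\dot\gamma)$ is the derivative of a member of $\T$.

In summary, the frequencies are as follows.
$$
\begin{array}{l|ccc}
 & \ e = \dot\gamma \ & \ e \in L_{\dot\gamma}, \ e \perp \dot\gamma \
 & \ e \perp L_{\dot\gamma} \ \\ \hline
 df(e)          & 2 & 0 & 1 \\
 \la W, e \ra   & 0 & 2 & 1
\end{array}
$$
Now $C(\dot\gamma) = \sum df(e) \la W, e \ra$, summed over a parallel
orthonormal basis of $L_{\dot\gamma}$ that contains $\dot\gamma$. The first
two columns give (i). Likewise, $C(w)$ is the same sum over a parallel
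orthonormal basis of $L_w \subset L_{\dot\gamma}^\perp$. The last column gives
(ii).
\end{proof}

\bigskip

\section{The deformed metric and its distances}

Let $X$ be the geodesic spray of the standard metric, regarded as a derivation
on functions on $TM \smallsetminus 0$. Fix an admissible $C$ and put
\begin{equation} \label{metric}
 \Phi(y) := - \frac{C(y)}{2 |y|} \ , \qquad
 F_\eps(y) := |y| + \eps \, \frac{X \Phi (y)}{|y|} \ .
\end{equation}
Since $X|y| = 0$, the added term is a cubic form in $y$ divided by $|y|^2$.
For small $\eps$, the function $F_\eps$ is a Finsler metric. It is invariant
under every isometry of $M$ that preserves $C$.

Adding a derivative along the geodesic flow is the standard way to keep all
geodesics closed to first order; compare \cite{AB}. What matters here is the
choice of $\Phi$.

From now on $\eps > 0$, and $o(\eps)$ denotes a quantity whose ratio to $\eps$
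tends to $0$, uniformly in all points and unit vectors involved. Write
$d_\eps$ for the distance of $F_\eps$.
\begin{quote}
{\bf Proposition 3.} Let $v \in T_xM$ be a unit vector, and
$z = \exp_x(\frac{\pi}{2} v)$. Then
$$d_\eps(x,z) \geqslant \frac{\pi}{2} + \eps \, C(v) - o(\eps) , \qquad
  d_\eps(z,x) \geqslant \frac{\pi}{2} - \eps \, C(v) - o(\eps) . $$
\end{quote}

\begin{proof}
Let $\gamma : [0, \pi/2] \to M$ be any standard minimizing geodesic from $x$
to $z$. Then $\dot\gamma(0) \in L_v$, so $C(\dot\gamma(0)) = C(v)$. By Lemma
2(i), $C(\dot\gamma(\pi/2)) = -C(v)$. Therefore
\begin{equation} \label{gain}
 \int_0^{\pi/2} X\Phi(\dot\gamma) \, dt
 = \Phi(\dot\gamma(\pi/2)) - \Phi(\dot\gamma(0)) = C(v) .
\end{equation}

Suppose the first inequality fails. Then there are $\eta > 0$ and sequences
$\eps_j \to 0$, $v_j \to v$, with corresponding points $x_j$, $z_j$, such that
$$d_{\eps_j}(x_j, z_j) \leqslant \frac{\pi}{2} + \eps_j (C(v_j) - \eta) .$$
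Let $c_j$ be a minimizing $F_{\eps_j}$-geodesic from $x_j$ to $z_j$. The
geodesic equation depends smoothly on $\eps$. So a subsequence of the $c_j$
converges in $C^1$ to a standard geodesic from $x$ to $z$. Its length is at
most $\pi/2$, so it is minimizing. The standard length of $c_j$ is at least
$\pi/2$. By \eqref{metric} and \eqref{gain}, its $F_{\eps_j}$-length is then
at least $\pi/2 + \eps_j (C(v) - o(1))$. This is a contradiction.

For the second inequality, apply the first to the vector
$-\dot\gamma(\pi/2)$, on which $C$ has the value $-C(v)$.
\end{proof}

\bigskip

\section{Direct proof of the curvature bound}

The distances in Proposition 3 change at order $\eps$. We must show that the
minimum of the curvature suffers less.
\begin{quote}
{\bf Proposition 4.} The flag curvature of $F_\eps$ is at least
$1 - o(\eps)$.
\end{quote}
As in \cite{BS}, we split the spray into that of a Riemannian metric and a
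perturbation. We then read off the curvature from the length of a single
Jacobi field. Until \S 6.4, $\Phi$ may be any smooth function on
$TM \smallsetminus 0$ that is positively homogeneous of degree one. Note that
$$\half F_\eps^2 = \half |y|^2 + \eps \, X\Phi + O(\eps^2) .$$
Primes on vector fields denote Levi-Civita derivatives with respect to $t$.

\subsection{The perturbation of the geodesics}

\ \smallskip

Let $Y$ be the gradient of $\Phi$ along the fibres, so that
$\la Y, u \ra = \Phi_y(u)$. Euler's theorem gives $\la Y, y \ra = \Phi$. Along
any regular curve $c$, the chain rule reads
$$X\Phi(\dot c) = \frac{d}{dt} \Phi(\dot c) - \la Y, \nabla_t \dot c \ra .$$
Vary a standard geodesic $c$ in the direction of a compactly supported field
$U$. Since $\nabla_t \dot c = 0$, the first variation of
$\int X\Phi(\dot c) \, dt$ is
$$- \int \la Y, \, U'' + R_{\dot c} U \ra \, dt
  = - \int \la Y'' + R_{\dot c} Y, \, U \ra \, dt . $$
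The first variation of $\half \int |\dot c|^2 \, dt$ at any curve is
$- \int \la \nabla_t \dot c, U \ra \, dt$. Hence, if $c_\eps$ is a smooth
family of constant speed $F_\eps$-geodesics with $c_0 = c$, the field
$Z := \partial_\eps c_\eps |_{\eps = 0}$ satisfies
$$Z'' + R_{\dot c} Z = - \left( Y'' + R_{\dot c} Y \right) .$$
We may choose the initial data of $c_\eps$ so that $Z = -Y$ and $Z' = -Y'$ at
$t = 0$. Then
\begin{equation} \label{shift}
 Z = -Y \quad \text{for all } t .
\end{equation}
If $c$ has unit speed, then $c_\eps$ has $F_\eps$-speed $1 + O(\eps^2)$.
Indeed, the derivative of that speed at $\eps = 0$ is
$X\Phi - \la \dot c, Y' \ra$, and both terms equal
$\frac{d}{dt} \Phi(\dot c)$.

\subsection{The length of a Jacobi field}

\ \smallskip

Fix a unit speed geodesic $\gamma$ and a parallel unit field
$w \perp L_{\dot\gamma}$. Then $J := (\cos t) \, w$ is a Jacobi field. Choose
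a family $c(t,\sigma)$ of unit speed geodesics with $c(t,0) = \gamma(t)$ and
$\partial_\sigma c (t,0) = J(t)$. Deform it as in \S 6.1, smoothly in
$\sigma$, to a family $c_\eps(t,\sigma)$. Put
$$\gamma_\eps := c_\eps(\cdot, 0) , \qquad
  J_\eps := \partial_\sigma c_\eps (\cdot, 0) . $$
Then $J_\eps$ is a Jacobi field of $F_\eps$ along $\gamma_\eps$. Let
$N_\eps(t)$ be its squared length, measured by the Hessian of
$\half F_\eps^2$ at $\dot\gamma_\eps(t)$. By \eqref{shift},
\begin{equation} \label{dN}
 \partial_\eps N_\eps |_{\eps = 0}
 = (X\Phi)_{yy}(J,J) - 2 \la J, \nabla_\sigma Y \ra .
\end{equation}

Define
$$s(t) := \Phi_{yy}(w,w) \quad \text{at } \dot\gamma(t) .$$
For a fixed $t$, take normal coordinates centered at $\gamma(t)$, and put
$\mu := \Phi_{x^i y^j} w^i w^j$. The Christoffel symbols vanish at the center.
There $X\Phi = y^i \Phi_{x^i}$, and two $y$-derivatives give
$$(X\Phi)_{yy}(w,w) = s' + 2\mu .$$
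When $\sigma$ varies, the base point moves by $J = (\cos t) \, w$ and the
velocity by $J' = -(\sin t) \, w$. So
$$\la w, \nabla_\sigma Y \ra = \mu \cos t - s \sin t .$$
Substitute these two formulas into \eqref{dN}. The terms in $\mu$ cancel, and
\begin{equation} \label{length}
 N_\eps = \cos^2 t + \eps \left( s' \cos^2 t + s \sin 2t \right) + O(\eps^2) .
\end{equation}
This is a Taylor expansion of a smooth function of $(t,\eps)$, so it may be
differentiated in $t$.

\subsection{The first variation of the flag curvature}

\ \smallskip

We now work at $t = 0$. There $J' = 0$ and $J \perp \dot\gamma$. Hence both
$DJ_\eps$ and the inner product of $J_\eps$ with $\dot\gamma_\eps$ are
$O(\eps)$. They enter \eqref{jacobi} and the definition of $K$ quadratically.
Since $\gamma_\eps$ has speed $1 + O(\eps^2)$, the flag curvature of $F_\eps$
at $(\dot\gamma_\eps, J_\eps)$ is
$$- \frac{N_\eps''}{2 N_\eps} + O(\eps^2) .$$
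By \eqref{length}, up to terms of order $\eps^2$,
$$N_\eps(0) = 1 + \eps s' , \qquad
  N_\eps''(0) = -2 + \eps (s''' + 2s') . $$
That flag curvature is therefore
\begin{equation} \label{variation}
 1 - \frac{\eps}{2} \left( s''' + 4 s' \right) + O(\eps^2) .
\end{equation}

Parametrize flags by the compact manifold of standard orthonormal pairs
$(y,w)$, and expand the flag curvature of $F_\eps$ on it as
$$K_0 + \eps K_1 + O(\eps^2) .$$
We have $K_0 \geqslant 1$, with equality exactly when $w \perp L_y$. Such a
pair is a critical point of $K_0$. So moving it by $O(\eps)$, as we did above,
affects the curvature only at order $\eps^2$. Thus \eqref{variation} says that
\begin{equation} \label{K1}
 K_1(y,w) = - \half \left( s''' + 4s' \right)(0)
 \quad \text{whenever } w \perp L_y ,
\end{equation}
where $s$ is formed along the geodesic with initial vector $y$.

\subsection{The curvature of our metric}

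\ \smallskip

Return to the function $\Phi$ of \eqref{metric}. For orthonormal $y$ and $w$,
the second derivative of $C(y + rw)/\sqrt{1 + r^2}$ at $r = 0$ is
$2C(w) - C(y)$. Hence
$$s = \half \, C(\dot\gamma) - C(w) .$$
By Lemma 2, this belongs to $\T$. So \eqref{K1} shows that $K_1$ vanishes on
the set $\{ K_0 = 1 \}$.

Given $\eta > 0$, choose a neighborhood of that set on which $|K_1| < \eta$.
There the flag curvature is at least $1 - \eta \eps - O(\eps^2)$. On the
complement, $K_0 - 1$ has a positive lower bound, so the flag curvature
exceeds $1$ for small $\eps$. Since $\eta$ is arbitrary, Proposition 4 is
proved. \qed

\smallskip

We record the consequence that will be used. There are constants
\begin{equation} \label{scale}
 \lambda_\eps = 1 - o(\eps)
 \quad \text{such that} \quad
 \lambda_\eps F_\eps \ \text{has} \ K > 1 .
\end{equation}
By \S 2, the same is true of $\lambda_\eps F_\eps^W$ for every Killing drift
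$W$ of $F_\eps$.

\bigskip

\section{Pairing the deformation with a drift}

\subsection{Two distant points}

\ \smallskip

We prove Theorem A. Take the totally geodesic $\R P^2 \subset M$ of \S 3, with
points represented by unit vectors $(x_1, x_2, x_3)$. Let $o := [0,0,1]$ and
$f := \cos 2 d(o, \cdot)$. Let $W$ be the Killing field of $M$ that extends
the rotation field $(-x_2, x_1, 0)$, and let $\rho_\theta$ be its flow. This
flow fixes $o$. So it preserves $f$, the form $C := C_{f,W}$, and the metric
$F_\eps$.

On $\R P^2$ we have $f = 2x_3^2 - 1$. For a small $\beta > 0$, consider
$$x := \frac{1}{\sqrt 2} \, (1, 0, 1) , \qquad
  v_\pm := \left( - \frac{\cos \beta}{\sqrt 2} , \ \pm \sin \beta , \
                  \frac{\cos \beta}{\sqrt 2} \right) . $$
The $v_\pm$ are unit tangent vectors at $x$. The vector $\nabla f$ at $x$ is
tangent to the minimizing geodesic from $o$, hence to $\R P^2$. Since $\R P^2$
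has curvature $1$, its tangent direction orthogonal to $v_\pm$ is orthogonal
to $L_{v_\pm}$. Therefore
$$C(v_\pm) = df(v_\pm) \, \la W, v_\pm \ra = \pm b , \qquad
  b := \sqrt 2 \, \sin \beta \cos \beta > 0 . $$

Let $z_\pm := \exp_x (\frac{\pi}{2} v_\pm) = [v_\pm]$. Proposition 3 gives
$$t_+ := d_\eps(x, z_+) \geqslant \frac{\pi}{2} + \eps b - o(\eps) , \qquad
  t_- := d_\eps(z_-, x) \geqslant \frac{\pi}{2} + \eps b - o(\eps) . $$
So the outward trip to $z_+$ and the return trip from $z_-$ are both long.
These two points lie on one orbit of $W$. Indeed,
$$z_- = \rho_\theta (z_+) , \qquad
  \theta := 2 \arctan ( \sqrt 2 \tan \beta ) . $$

Choose the drift $aW$, where
$$a := \frac{\theta}{t_+ + t_-} \ .$$
For small $\beta$ and $\eps$ we have $F_\eps(-aW) < 1$. Let $\hat d$ be the
distance of $F_\eps^{aW}$, and put $z := \rho_{a t_+}(z_+)$. Then
$$d_\eps( x, \rho_{-a t_+} z ) = d_\eps(x, z_+) = t_+ , \qquad
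  d_\eps( \rho_{a t_-} z, x ) = d_\eps(z_-, x) = t_- . $$
By Lemma 1, this means that
$$\hat d(x,z) = t_+ , \qquad \hat d(z,x) = t_- .$$

By \eqref{scale}, the metric $\lambda_\eps F_\eps^{aW}$ has $K > 1$. Its
distances from $x$ to $z$ and from $z$ to $x$ are both at least
$\pi/2 + \eps b - o(\eps)$. They exceed $\pi/2$ once $\eps$ is small in terms
of $\beta$. As $\beta$ and $\eps$ tend to $0$, so does $a$, and the metric
tends to the standard one in $C^\infty$. This proves Theorem A. \qed

\subsection{A distant point for every point}

\ \smallskip

For Theorem B we use a general position argument. Suppose that a finite
dimensional space $\mathcal C$ of smooth sections spans every fibre of a
vector bundle over $M$, and that the rank exceeds $\dim M$. Then the pairs
$(C,x)$ with $C(x) = 0$ form a manifold of dimension less than
$\dim \mathcal C$. By Sard's theorem, some $C \in \mathcal C$ vanishes
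nowhere.

Let $M = \KK P^n$ with $\KK \neq \OO$ and $n \geqslant 3$. Identify $T_xM$
with $\KK^n$. The forms $y \mapsto |y|^2 \la \pi_y a, b \ra$ with
$\la a, b \ra = 0$ are traceless $\KK$-Hermitian forms. They span all such
forms, as one sees by taking $(a,b) = (e_i + e_j, \, e_i - e_j)$ and
$(a,b) = (e_i, \, e_j q)$, with $i \neq j$ and $q \in \KK$. These forms make
up a vector bundle of rank
$$(n-1) + \half k n (n-1) > kn = \dim M .$$

Let $\mathcal C$ be the span of those $C_{f,W}$ for which $Wf = 0$. Its
members are sections of this bundle, and they span each fibre. To see the
latter, take a unit vector $a \in T_xM$ and put
$$o := \exp_x ( {\textstyle \frac{\pi}{4}} a ) , \qquad
  f := \cos 2 d(o, \cdot) . $$
Then $\nabla f$ at $x$ is a nonzero multiple of $a$. The isotropy group of $o$
preserves $f$, and is transitive on the distance sphere through $x$. So its
Killing fields take at $x$ every value $b \perp a$.

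Choose $C \in \mathcal C$ that vanishes nowhere. A nonzero traceless form
takes a positive value. By compactness there is $b_0 > 0$ such that every $x$
has a unit vector $v$ with $C(v) \geqslant b_0$. Proposition 3 and
\eqref{scale} show that $\lambda_\eps F_\eps$ has the properties in Theorem
B(a). \qed

\subsection{The Hopf drift}

\ \smallskip

Now let $M = \R P^{2m+1}$, the unit sphere of $\C^{m+1}$ modulo $\pm 1$, with
$m \geqslant 2$. Write $( \, , )$ for the Hermitian product, linear in its
first slot. Let $H_x$ be the complex orthogonal complement of $x$.

A Hermitian matrix $A$ gives the function $f = (Ax, x)$ in $\mathcal F$ and
the Killing field $W = iAx$. Both are invariant under the Hopf action
$x \mapsto e^{i \theta} x$. For $v \in H_x$,
$$C_{f,W}(v) = 2 \operatorname{Re} (Ax, v) \, \operatorname{Re} (iAx, v)
  = - \operatorname{Im} \left[ (Ax, v)^2 \right] . $$
The component of $Ax$ in $H_x$ is arbitrary. So these restrictions span the
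real parts of all complex quadratic forms on $H_x$. Those make up a bundle of
rank $m(m+1) > 2m + 1$. By \S 7.2, there is a Hopf invariant admissible $C$
whose restriction to each $H_x$ is the real part of a nonzero complex
quadratic form.

Fix any $a \in (0,1)$. Given $x$, choose a unit vector $v \in H_x$ that
maximizes the modulus of that form, and adjust its phase so that
$$C(e^{i \theta} v) = b \sin (a \pi - 2 \theta) \quad \text{for all } \theta .$$
Here $b \geqslant b_0 > 0$, with $b_0$ independent of $x$. The points
$z_\theta := [e^{i \theta} v]$ are all at standard distance $\pi/2$ from $x$.

Use the drift $a \, ix$, of constant length $a$. Its flow carries $z_\theta$
to $z_{\theta + at}$ in time $t$. Let $\hat d$ be the resulting distance, and
put
$$t_+ := d_\eps(x, z_0) , \qquad z := z_{a t_+} , \qquad
  t_- := \hat d(z,x) . $$
Lemma 1 gives $\hat d(x,z) = t_+$ and
$$t_- = d_\eps(z_\theta, x) , \quad \text{where } \theta := a (t_+ + t_-) .$$
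Both $t_\pm$ equal $\pi/2 + O(\eps)$, so $\theta = a \pi + O(\eps)$. Hence
$$C(v) = b \sin a \pi , \qquad
  C(e^{i \theta} v) = - b \sin a \pi + O(\eps) . $$
By Proposition 3, both $t_\pm$ are at least
$\pi/2 + \eps \, b_0 \sin a \pi - o(\eps)$, uniformly in $x$. Rescaling by
\eqref{scale} proves Theorem B(b). \qed

\bigskip

\section{One-way diameters up to $3\pi/4$}

The metrics on spheres used in this section are Bryant's \cite{Br1},
\cite{Br2}, and the differential equation we use for them appears in
\cite{Sh}. We verify their properties here because the permissible range of
the parameter determines our constant.

\subsection{The metric on the sphere}

\ \smallskip

Let $V = V_1 \oplus V_2$ be an orthogonal splitting of a Euclidean space, with
both summands nonzero. For $0 \leqslant \theta < \pi/2$, consider the complex
quadratic form
$$Q(x) := e^{i \theta} |x_1|^2 + |x_2|^2 ,$$
and extend its bilinear form $Q(\cdot,\cdot)$ to $V \otimes \C$. For every
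nonzero complex vector $u$, the number $Q(u, \bar u)$ lies in the sector
$$\Sigma := \{ r e^{i \phi} : \ r > 0, \ 0 \leqslant \phi \leqslant \theta \} .$$

If $x, y \in V$ are independent, the equation $Q(y + \tau x) = 0$ has no real
root. By continuity from $\theta = 0$, it has exactly one root $\tau(x,y)$ in
the upper half-plane. This root is simple, so it is smooth in $(x,y)$. Put
$$F := \operatorname{Im} \tau , \qquad P := \operatorname{Re} \tau .$$
The function $F$ is positively homogeneous of degree one in $y$. It is
unchanged by $y \mapsto y + cx$ and by $(x,y) \mapsto (cx, cy)$. So it defines
a positive function on the slit tangent bundle of the sphere $S(V)$ of rays.

Let us check strong convexity. Let $\Pi$ be the plane of $x$ and $y$, and let
$v \in V \smallsetminus \Pi$. Put $\xi := y + \tau x$ and
$\tilde v := v + \tau_v x$, where the subscript means differentiation in $y$
along $v$. Differentiating $Q(\xi) = 0$ twice gives
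$$Q(\xi, \tilde v) = 0 , \qquad
  \tau_{vv} = - \frac{Q(\tilde v)}{Q(\xi, x)} \ . $$
\begin{itemize}
\item In a suitable orthonormal basis of $\Pi$, the form $Q$ is diagonal, with
      entries $q_1, q_2 \in \Sigma$. Then
      $$Q(\xi, x)^2 = Q(x,y)^2 - Q(x) Q(y) = - |x \wedge y|^2 q_1 q_2 .$$
      By continuity from $\theta = 0$, we get
      $Q(\xi, x) = i \, |x \wedge y| \sqrt{q_1 q_2}$, with
      $\sqrt{q_1 q_2} \in \Sigma$.
\item Let $u \neq 0$ be the component of $v$ that is $Q$-orthogonal to
      $\Pi \otimes \C$. The vector $\tilde v - u$ lies in $\Pi \otimes \C$ and
      is $Q$-orthogonal to the isotropic vector $\xi$, so it is a multiple of
      $\xi$. Also $\bar u - u \in \Pi \otimes \C$, because $v$ is real. Hence
      $Q(\tilde v) = Q(u) = Q(u, \bar u) \in \Sigma$.
\end{itemize}
Consequently,
$$F_{vv} = \frac{1}{|x \wedge y|} \,
           \operatorname{Re} \frac{Q(u, \bar u)}{\sqrt{q_1 q_2}} > 0 , $$
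since the quotient has argument in $[-\theta, \theta]$. So $F$ is a Finsler
metric.

Differentiating $Q(y + \tau x) = 0$ in $x$ and in $y$ gives
$\tau_{x^j} = \tau \, \tau_{y^j}$. Therefore
$$F_{x^j} = (PF)_{y^j} , \qquad y^j P_{x^j} = P^2 - F^2 .$$
Work in an affine chart, and put $\mathcal L := \half F^2$. By the first
identity, the spray coefficients $G^i$ satisfy
$$g_{ij} G^j
  = \half \left( y^j \mathcal L_{y^i x^j} - \mathcal L_{x^i} \right)
  = P F F_{y^i} . $$
Thus $G^i = P y^i$, and the geodesics are great circles. For such a spray,
Berwald's formula gives $K = (P^2 - y^j P_{x^j})/F^2$; see \cite{Sh}. By the
second identity, $K = 1$.

\subsection{The distance between the two summands}

\ \smallskip

Take unit vectors $x \in V_1$ and $y \in V_2$. The quarter circle from $x$ to
$y$ is traced by $x + ty$, $0 \leqslant t < \infty$. Along it, $\tau$ solves
$e^{i \theta} \tau^2 + (1 + t \tau)^2 = 0$. The root in the upper half-plane
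is
$$\tau = \frac{1}{\kappa - t} \ , \qquad \kappa := e^{-i (\pi - \theta)/2} .$$
The argument of $\kappa - t$ decreases from $-(\pi - \theta)/2$ to $-\pi$. So
the quarter circle has length
$$\int_0^\infty \operatorname{Im} \tau \, dt = \frac{\pi + \theta}{2} \ .$$
Every geodesic from $x$ to $y$ runs along their great circle. It therefore
begins with the quarter circle from $x$ to $y$ or to $-y$, and these have the
same length. Hence
\begin{equation} \label{far}
 d(x,y) = \frac{\pi + \theta}{2}
 \qquad \text{for all } x \in S(V_1), \ y \in S(V_2) .
\end{equation}

\subsection{Passing to the quotient}

\ \smallskip

Let a closed subgroup $G \subset O(V_1) \times O(V_2)$ act freely on $S(V)$.
It preserves $Q$, and hence $F$. Projecting the unit balls of $F$ defines a
Finsler metric on $S(V)/G$, for which the projection is an isometric
submersion. We use two results of \'Alvarez Paiva and Dur\'an \cite{AD} about
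such maps.
\begin{itemize}
\item Curves in the base lift to horizontal curves of the same length.
\item The curvature of a flag in the base is at least that of its horizontal
      lift.
\end{itemize}
So the quotient has $K \geqslant 1$. Since $G$ preserves $V_2$, it follows
from \eqref{far} that its diameter is at least $(\pi + \theta)/2$. This tends
to $3\pi/4$ as $\theta \to \pi/2$.

For the projective spaces, take $V = \KK \oplus \KK^n$ and let $G$ be the
group of unit scalars. For a lens space, take $V = \C \oplus \C^m$ and let $G$
be its cyclic group of diagonal unitary matrices. This proves Theorem C. \qed

\bigskip

\section{Discussion}

It is instructive to compare Theorem A with the simplest way of lengthening a
one-way distance. Take $\Phi = |y| f$ in \S 6, with
$f = - \cos 2 d(o, \cdot)$. Then $F_\eps = |y| + \eps \, df$ is a Randers
metric, and $s = f$ lies in $\T$. By \eqref{K1} and the argument of \S 6.4,
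its flag curvature is at least $1 - o(\eps)$. Its distance from $o$ to the cut
locus of $o$ is $\pi/2 + 2\eps$. After rescaling, this already contradicts the
one-way form of the diameter sphere theorem. But subtracting $\eps \, df$
restores the standard metric. The metrics of Theorem A cannot be repaired in
that way, because adding an exact form does not change $d(x,z) + d(z,x)$.

Those metrics can be taken as close to reversible as we please. So no bound of
the form $F(-y) \leqslant \lambda F(y)$, with $\lambda > 1$, can restore the
theorem with its constant $\pi/2$.

Two questions remain.
\begin{itemize}
\item Does the diameter sphere theorem hold for reversible Finsler metrics?
      Both our deformation and our drift are odd in $y$, so they say nothing
      about this case.
\item Is there a constant $D_0 < \pi$ such that every closed Finsler manifold
      with $K \geqslant 1$ and diameter greater than $D_0$ is a homotopy
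      sphere? Theorem C shows that $D_0$ would have to be at least $3\pi/4$.
      We do not claim that this bound is optimal.
\end{itemize}

\bigskip

\end{document}
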